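\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\no}{\mathrm{no}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{The non-oscillating vacuum of hybrid loop quantum cosmology:\\
uniqueness, adiabatic order, and primordial spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the variational problem that defines the non-oscillating vacuum of the primordial perturbations in loop quantum cosmology. We prove that it has exactly one solution for every wavenumber $k$. We then show that its antilinear Bogoliubov coefficient relative to high-order adiabatic states satisfies $k^3|\beta_k|\to\frac18\min|s'|$, where $s$ is the time-dependent mass. For the tensor modes of the hybrid approach this limit is positive, and we obtain it in closed form for a quadratic potential. The vacuum therefore belongs to the unitary class of the adiabatic states but, contrary to earlier conclusions, it is neither of fourth adiabatic order nor Hadamard. A smooth weight in the variational problem restores the Hadamard property. Finally, for kinetically dominated bounces, we bound the scalar and tensor spectra and their ratio. If $k_c$ is the horizon scale at the onset of inflation, they agree with those of the adiabatic vacuum at that time up to relative errors of order $(k_c/k)^3$, uniformly in the inflaton mass. Below $k_c$ the power is suppressed as $(k/k_c)^3$.
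\end{abstract}

\section{Introduction}

The anisotropies of the cosmic microwave background (CMB) are well described by quantum perturbations that begin inflation in the Bunch-Davies state. If inflation is short, however, the largest observable scales are sensitive to an earlier epoch that does not resemble de Sitter spacetime. Predictions then require a model of that epoch and a criterion to select the vacuum.

Loop quantum cosmology (LQC) supplies such a model, with a bounce in place of the big bang \cite{aps}. Both in the hybrid approach \cite{hybrid} and in the dressed metric approach \cite{AAN}, each mode $\mu_k$ of the perturbations is an oscillator with a time-dependent mass $s$. As for the vacuum, Mart\'{\i}n de Blas and Olmedo \cite{MO} proposed to minimize the total variation of $|\mu_k|^2$ between the bounce and the onset of inflation. Castell\'o Gomar, Mart\'{\i}n de Blas, Mena Marug\'an, and Olmedo \cite{CMMO} extended this \emph{non-oscillating} vacuum to the tensor modes. They found numerically that it reproduces the slow-roll spectra and tensor-to-scalar ratio at small scales, that it suppresses the power at large scales, and that it behaves in the ultraviolet as an adiabatic state of at least fourth order. Its dependence on the time interval was explored in Ref.~\cite{EMM}.

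Later analytic work took a different route. Elizaga Navascu\'es, Mena Marug\'an, and Prado \cite{EMP} showed that only one large-$k$ expansion of $|\mu_k|^2$ is free of oscillations, namely the one given by asymptotic Hamiltonian diagonalization \cite{EMT}. The spectra of the state based on this expansion have been computed with solvable approximations to the mass (see Refs.~\cite{param,robust} for recent results). Mart\'{\i}n-Benito, Neves, and Olmedo \cite{MNO} noticed that the expansion coincides with that of the states of low energy \cite{Olb,BN}, and concluded that the non-oscillating vacuum is Hadamard. Their argument applies to any state that has this expansion, but it takes for granted that the solution of the variational problem is one of them. To our knowledge, not even the uniqueness of that solution has been proved on a general background.

In this work we study the variational problem itself, without approximating the mass. We obtain four results.
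\begin{enumerate}
\item The minimizer exists and is unique for every $k\geq0$ and every smooth nonconstant mass, of either sign.
\item It obeys the exact ultraviolet law $k^3|\beta_k|\to\frac18\min|s'|$. This proves the unitary equivalence with the adiabatic states found numerically in Ref.~\cite{CMMO}. For the model of that reference, it also disproves the high adiabatic order and the Hadamard property.
\item With a suitable smooth weight, the minimizer is a Hadamard state, given at large $k$ by a closed formula.
\item For kinetically dominated bounces, both vacua lie within a distance $\mathcal O(k_c^3/k^3)$ of the adiabatic vacuum at the onset of inflation. This holds on the whole range from the horizon scale $k_c$ to the Planck scale and beyond, for scalar and tensor modes, in both approaches. Below $k_c$ the power is suppressed as $k^3$.
\end{enumerate}

We describe the background in Sec.~\ref{sec:back} and the time-dependent masses in Sec.~\ref{sec:mass}. The first three results are proved in Sec.~\ref{sec:state}, and the fourth in Sec.~\ref{sec:PS}. Section~\ref{sec:conc} contains the conclusions. We use Planck units.

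\section{The homogeneous sector and its effective dynamics}\label{sec:back}

We consider a flat cosmology with toroidal sections, scale factor $a$, and an inflaton $\phi$ with energy density $\rho=\dot\phi^2/2+V(\phi)$. Dots and primes denote derivatives with respect to the proper time $t$ and the conformal time $\eta$. With $H=\dot a/a$ and $\kappa^2=8\pi/3$, the effective equations of LQC are
\begin{equation}
H^2=\kappa^2\rho\Big(1-\frac{\rho}{\rho_c}\Big),\qquad
\dot H=-4\pi\dot\phi^2\Big(1-\frac{2\rho}{\rho_c}\Big),\qquad
\ddot\phi+3H\dot\phi+V_{,\phi}=0,
\end{equation}
where $\rho_c\simeq0.41$. The bounce occurs at $\eta_B$, where we set $a=1$ and $t=0$.

As in Ref.~\cite{CMMO}, the inflaton initially climbs its potential. More precisely, we assume that $\dot\phi_B>0$, that $\dot\phi$ first vanishes at a finite time $\eta_f$, and that $V$ is smooth, with
\begin{equation}\label{eq:V}
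V>0,\qquad V_{,\phi}>0,\qquad |\partial_\phi^jV|\leq\Lambda_jV\quad(j\geq1)
\qquad\text{for }\phi\geq\phi_B .
\end{equation}
The potential $V=m^2\phi^2/2$ with $\phi_B>0$ satisfies these conditions with constants $\Lambda_j$ that do not depend on $m$. In that case $\eta_f$ is finite because $\pi_\phi=a^3\dot\phi$ obeys $\dot\pi_\phi\leq-m^2\phi_B$ while it is positive. Following Ref.~\cite{MO}, we call $\eta_f$ the onset of inflation. We define
\begin{equation}
I=[\eta_B,\eta_f],\qquad \varepsilon=\frac{V(\phi_B)}{\rho_c},\qquad k_c=a_fH_f .
\end{equation}
A subscript on a background quantity indicates the time at which it is evaluated. The bounce is kinetically dominated when $\varepsilon$ is small.

It is convenient to use a local time scale $\tau$, a dimensionless time $\sigma$ with $\sigma_B=0$, and dimensionless variables:
\begin{equation}
\tau=\frac1{a\sqrt\rho},\qquad d\sigma=\frac{d\eta}{\tau},\qquad
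x=\frac{\dot\phi}{\sqrt{2\rho}},\qquad y=\frac{H}{\kappa\sqrt\rho},\qquad
u_j=\frac{\partial_\phi^jV}{\rho}.
\end{equation}
Then $u_0=1-x^2$ and $y^2=1-\rho/\rho_c$. On $I$ we have $x,y\in[0,1]$ and $|u_j|\leq\Lambda_ju_0$. The equations of motion become polynomial:
\begin{equation}\label{eq:sys}
\begin{aligned}
\partial_\sigma x&=-3\kappa xyu_0-u_1/\sqrt2, &\qquad
\partial_\sigma y&=3\kappa x^2(1-y^2),\\
\partial_\sigma u_j&=\sqrt2\,xu_{j+1}+6\kappa x^2yu_j, &
\partial_\sigma\ln\tau&=\tau'=\kappa y(3x^2-1).
\end{aligned}
\end{equation}
In particular, $y$ and $u_0$ increase on $I$, and $|\tau'|\leq2\kappa<6$.

\section{Effective dynamics of the perturbations}\label{sec:mass}

The modes satisfy the equation and normalization
\begin{equation}\label{eq:mode}
\mu''+(k^2+s)\mu=0,\qquad \mu\mu^{*\prime}-\mu^*\mu'=i .
\end{equation}
We usually omit the label $k$, and we treat it as continuous except when we discuss the Hadamard condition. In our variables, the tensor and scalar masses of the hybrid approach, and their dressed metric counterparts (with a tilde), are \cite{CMMO}
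\begin{equation}\label{eq:masses}
\begin{aligned}
\tau^2s^{(t)}&=\kappa^2(3x^2-2),\\
\tau^2s^{(s)}&=\tau^2s^{(t)}+18\kappa^2x^2u_0+6\sqrt2\,\kappa xyu_1+u_2,\\
\tau^2\tilde s^{(t)}&=-\tau^2a''/a=\kappa^2\big[3x^2(2y^2-1)-2y^2\big],\\
\tau^2\tilde s^{(s)}&=\tau^2\tilde s^{(t)}+18\kappa^2x^2u_0+6\sqrt2\,\kappa xu_1+u_2 .
\end{aligned}
\end{equation}

\subsection{Monotonicity of the hybrid tensor mass}

Differentiating $s^{(t)}=\kappa^2a^2(\rho-3V)$, with $\dot\rho=-6H(\rho-V)$ and $v=a^3$, we get
\begin{equation}\label{eq:mono}
-s^{(t)\prime}=\kappa^2\big(4Hv\rho+3V_{,\phi}\pi_\phi\big)>0\qquad\text{on all of }I .
\end{equation}
Indeed, both terms are nonnegative, the first vanishes only at $\eta_B$, and the second only at $\eta_f$.

The minimum can be found exactly. \emph{For the quadratic potential, with $\phi_B\geq1/2$ and $\varepsilon\leq10^{-3}$,}
\begin{equation}\label{eq:min}
\min_I|s^{(t)\prime}|=8\pi m^2\phi_B\dot\phi_B .
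\end{equation}
To see this, note that $\partial_\sigma\artanh y\geq3\kappa/2$ while $x^2\geq1/2$. At this rate $y^2$ reaches $1/2$ before $\sigma=0.21$. Since $\partial_\sigma\ln u_0\leq4\sqrt2+6\kappa<23.1$, up to that time $u_0<e^5\varepsilon<1/2$. Hence, at each point of $I$, either $x^2\geq1/2$ or $y^2\geq1/2$. In both cases
\begin{equation}
\ddot v=24\pi v\rho\big[x^2(1-y^2)+y^2u_0\big]\geq12\pi vV
\geq6\pi m^2\phi_Bv\phi=-6\pi\phi_B\dot\pi_\phi .
\end{equation}
Integration gives $3Hv=\dot v\geq6\pi\phi_B(\dot\phi_B-\pi_\phi)$. Using $\rho\geq m^2\phi_B^2/2$ and $4\pi\phi_B^2\geq3$, we find $4Hv\rho\geq3m^2\phi_B(\dot\phi_B-\pi_\phi)$. Besides, $3V_{,\phi}\pi_\phi\geq3m^2\phi_B\pi_\phi$. The parenthesis in Eq.~\eqref{eq:mono} is thus at least $3m^2\phi_B\dot\phi_B$, which is its value at the bounce. This proves Eq.~\eqref{eq:min}.

\subsection{The three pre-inflationary stages}\label{sec:stages}

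Here and in Sec.~\ref{sec:PS}, $C$ and $c$ denote positive constants that depend only on finitely many of the $\Lambda_j$ and on any index that they carry. They may change from line to line.

\emph{For $\varepsilon$ below a threshold fixed by the $\Lambda_j$, there are times $\eta_B<\eta_1<\eta_2<\eta_f$ such that each of the four masses \eqref{eq:masses} has the following properties.} We write $q=\tau^2s+\tau\tau''/2-\tau'^2/4$.
\begin{itemize}
\item[(a)] On $I$: $|\partial_\eta^js|\leq C_j\tau^{-j-2}$ and $|q|\leq C$.
\item[(b)] On the bounce stage $[\eta_B,\eta_1]$: $\sigma\leq C$, so that $c\tau_B\leq\tau\leq C\tau_B$ and $\eta_1-\eta_B\leq C\tau_B$.
\item[(c)] On the kinetic stage $[\eta_1,\eta_2]$: $\tau'\geq5$, $|q|\leq1$, and $s'\leq-\tau^{-3}$. Moreover, $\tau_B/\tau_2\leq C\varepsilon^{c}$.
\item[(d)] On the transition stage $[\eta_2,\eta_f]$: $\tau\geq c/k_c$ and $\int\tau^{-2}d\eta\leq Ck_c$. Moreover, $|I|\leq C\tau_2$.
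\end{itemize}

Property (a) holds because, by Eqs.~\eqref{eq:sys} and \eqref{eq:masses}, $q$ and $\tau^{j+2}\partial^j_\eta s$ are polynomials in bounded variables.

The point $x=y=1$, $u_j=0$ is a fixed point of the equations for these variables. There $\tau^2s=\kappa^2$, $\tau'=2\kappa>5$, $q=0$, and $\tau^3s'=-4\kappa^3$. We can therefore fix $\delta\in(0,1/4]$ so that the first three inequalities in (c) hold whenever $y\geq1-\delta$ and $u_0\leq\delta$. Define $\eta_1$ by $y=1-\delta$ and $\eta_2$ by $u_0=\delta$. On $I$, $u_0$ grows from $\varepsilon$ to $1$ with $\partial_\sigma\ln u_0\leq C$, so $\sigma_2\geq c\ln(\delta/\varepsilon)$. Before $\eta_2$ we have $\partial_\sigma\artanh y\geq9\kappa/4$. For small $\varepsilon$, then, $\eta_1$ exists, precedes $\eta_2$, and has $\sigma_1\leq C$. Together with $\tau_2/\tau_1\geq e^{5(\sigma_2-\sigma_1)}$, this gives (b) and (c).

After $\eta_2$ we have $y\geq1/2$. While $x^2\geq1/6$, it follows that $\partial_\sigma\ln u_0\geq\kappa/2$. So $x^2$ falls to $1/6$ within a bounded range of $\sigma$, on which $\tau$ is comparable to $\tau_2$. From then on, $\partial_\sigma\ln\tau\leq-\kappa/4$. On the transition stage we thus have $\tau\geq c\tau_f$, $\int\tau^{-1}d\sigma\leq C/\tau_f$, and $\int\tau\,d\sigma\leq C\tau_2$. Since $k_c=\kappa y_f/\tau_f$ and $\eta_2-\eta_1\leq\tau_2/5$, property (d) follows.

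We will often use the last part of the kinetic stage,
\begin{equation}\label{eq:J}
J=\{\eta\in[\eta_1,\eta_2]:\tau\geq\tau_2/2\}.
\end{equation}
For small $\varepsilon$, its length satisfies $\tau_2/12\leq|J|\leq\tau_2/10$.

\section{Initial state of the perturbations}\label{sec:state}

In this section $s$ is any smooth real function on a compact interval $I$. A vacuum is a choice, for each $k$, of a solution of Eq.~\eqref{eq:mode} up to a constant phase. Fix one solution $\nu$ and let $g=|\nu|^2$. Any other is $\mu=\alpha\nu+\beta\nu^*$ with $|\alpha|^2-|\beta|^2=1$. As is well known, these states form a hyperbolic plane (see, e.g., Ref.~\cite{CC}), with distance $d=d(\mu,\nu)$ given by $\cosh d=1+2|\beta|^2$. The function $f=|\mu|^2$ is
\begin{equation}\label{eq:f}
f=(g+\lambda h)\cosh d,\qquad \lambda=\tanh d,\qquad
h=\re\big(e^{i\vartheta}\nu^2\big)=g\cos\psi,
\end{equation}
where $\vartheta=\arg(\alpha\beta^*)$ can take any value. The normalization implies $\psi'=1/g$, so that
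\begin{equation}\label{eq:h}
h'=g'\cos\psi-\sin\psi,\qquad |h'|\leq2|\nu\nu'|=\sqrt{1+g'^2}.
\end{equation}

The functions $g$, $\re\nu^2$, and $\im\nu^2$ are a basis of the space $\mathcal S$ of real solutions of
\begin{equation}\label{eq:third}
f'''+4(k^2+s)f'+2s'f=0 .
\end{equation}
By Eq.~\eqref{eq:f}, the states correspond one-to-one to the points of the hyperboloid $X_0^2-X_1^2-X_2^2=1$, $X_0>0$, where the $X_i$ are the coordinates in this basis.

\subsection{Adiabatic states}

We count adiabatic orders $n=0,2,4,\dots$ as in Ref.~\cite{CMMO}. The function $\hat\nu=(2W)^{-1/2}e^{-i\int W}$ is normalized and solves $\hat\nu''+(k^2+s+R)\hat\nu=0$, with
\begin{equation}
R=W^2-k^2-s+\frac{W''}{2W}-\frac{3W'^2}{4W^2}.
\end{equation}
At order $n$ we take for $W$ the formal solution of $R=0$,
\begin{equation}
W=k+\frac{s}{2k}-\frac{s^2+s''}{8k^3}+\cdots,
\end{equation}
truncated after the term in $k^{1-n}$. We call $\nu^{(n)}_{\eta_0}$ the exact solution that has the Cauchy data of $\hat\nu$ at $\eta_0$.

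We need the standard error estimates \cite{Olver,LR} in a form that keeps track of the time scale. Suppose that $|\partial_\eta^js|\leq C_j\tau^{-j-2}$ for some positive function $\tau$, and that $k\tau$ exceeds a large constant between $\eta_0$ and $\eta$. Assign weight $1$ to $k$ and weight $j+2$ to $\partial_\eta^js$. Then $R$ has weight $2$ and is $\mathcal O(k^{-n})$ by construction, so $|R|\leq C_nk^{-n}\tau^{-n-2}$.

Write $\nu=\nu^{(n)}_{\eta_0}$ as $\nu=A\hat\nu+B\hat\nu^*$, with $\nu'=A\hat\nu'+B\hat\nu^{*\prime}$. Variation of constants gives $|A'|+|B'|\leq(|A|+|B|)|R|/W$. By Gronwall's inequality,
\begin{equation}\label{eq:AB}
|A-1|+|B|\leq C_nE_n,\qquad
E_n=k^{-n-1}\Big|\int_{\eta_0}^\eta\tau^{-n-2}d\bar\eta\,\Big|,
\end{equation}
provided that $E_n\leq1$. For $n\geq2$ this gives $|\nu'|^2\leq C_nk$ and, since $g'=2\re(\nu^*\nu')$,
\begin{equation}\label{eq:g}
2kg=1+\mathcal O\big((k\tau)^{-2}+E_n\big),\qquad
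g'=-\frac{s'}{4k^3}+\mathcal O\big((k\tau)^{-5}+E_n\big).
\end{equation}
Equation \eqref{eq:AB} and a direct comparison of Cauchy data give, respectively,
\begin{equation}\label{eq:compare}
d\big(\nu^{(n)}_{\eta_0},\nu^{(n)}_{\eta}\big)\leq C_nE_n,\qquad
d\big(\nu^{(n)}_{\eta},\nu^{(\bar n)}_{\eta}\big)\leq C_{\bar n}(k\tau)^{-n-2}\quad(\bar n>n).
\end{equation}

For a fixed mass we may take $\tau$ constant. We say that a state is \emph{of order $n$} if its distance to $\nu^{(n)}_{\eta_0}$ is $\mathcal O(k^{-n-2})$. Passing through order $n+2$ in Eq.~\eqref{eq:compare}, one sees that this notion does not depend on $\eta_0$. We will use two known facts: a state that is of every order is Hadamard \cite{JS,Olb}, and the two-point functions of two Hadamard states differ by a smooth function \cite{Wald}.

\subsection{Non-oscillating vacuum}\label{sec:unique}

For a continuous weight $w\geq0$ and $f\in\mathcal S$, let
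\begin{equation}
\I_w(f)=\int_Iw\,|f'|\,d\eta .
\end{equation}
The non-oscillating vacuum $\mu^\no$ of Refs.~\cite{MO,CMMO} minimizes $\I(|\mu|^2)$, where $\I$ corresponds to $w=1$.

\emph{If $ws'$ is not identically zero, then for each $k\geq0$ exactly one state $\nu$ minimizes $\I_w$. It depends continuously on $k$, and every state $\mu=\alpha\nu+\beta\nu^*$ satisfies}
\begin{equation}\label{eq:rigid}
\I_w(|\mu|^2)\geq\big(1+2|\beta|^2\big)\,\I_w(|\nu|^2)>0 .
\end{equation}

First, $\I_w$ is a norm on $\mathcal S$. Indeed, if $\I_w(f)=0$, then $f'=0$ on an open interval where $s'\neq0$. Equation \eqref{eq:third} forces $f=0$ there, and hence everywhere. A norm attains its minimum on the closed hyperboloid, and this minimum is positive.

Take a minimizer as the reference solution $\nu$ in Eq.~\eqref{eq:f}. For each $\vartheta$, the function $\lambda\mapsto\I_w(g+\lambda h)$ is convex. By minimality it is at least $\sqrt{1-\lambda^2}\,\I_w(g)$ on $[0,1)$, with equality at $\lambda=0$. Its right derivative at zero is therefore nonnegative, and convexity gives
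\begin{equation}\label{eq:tangent}
\I_w(g+\lambda h)\geq\I_w(g).
\end{equation}
Multiplying by $\cosh d$ we obtain Eq.~\eqref{eq:rigid}, and with it uniqueness. Finally, in terms of Cauchy data at a fixed time, the norms vary continuously with $k$. The minimizers are then locally bounded, and their limit points are minimizers. Continuity follows from uniqueness.

We will also need the stationarity condition for $w=1$, when the zeros of $s'$ form a null set. Let $f=|\mu^\no|^2$. At almost every zero of $f'$ one also has $f''=f'''=0$, and then $s'=0$ by Eq.~\eqref{eq:third}. So $f'\neq0$ almost everywhere, and we may differentiate Eq.~\eqref{eq:tangent} at $\lambda=0$. Since $\vartheta$ is arbitrary,
\begin{equation}\label{eq:EL}
\int_I\sgn(f')\,\big[(\mu^\no)^2\big]'\,d\eta=0 .
\end{equation}
As a consequence, \emph{$|\mu^\no|^2$ is never monotonic on $I$}. If it were, Eq.~\eqref{eq:EL} would say that $(\mu^\no)^2$ takes the same value at both ends of $I$. The monotonic function $f$ would then be constant, whereas $\I(f)>0$.

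\subsection{Ultraviolet analysis of the initial conditions}\label{sec:UV}

By Eq.~\eqref{eq:g}, high-order adiabatic states do have a monotonic amplitude at large $k$ when $s'$ has no zeros. The minimizer must therefore depart from them, and we now determine by how much.

\emph{Let $s$ be smooth and nonconstant on $I$, and let $\beta_k$ be the antilinear Bogoliubov coefficient between the non-oscillating vacuum and any state of order $n\geq2$. Then}
\begin{equation}\label{eq:UV}
\lim_{k\to\infty}k^3|\beta_k|=\frac18\min_I|s'| .
\end{equation}

Two states of order $n\geq2$ are at a distance $\mathcal O(k^{-4})$, so we may take $\nu=\nu^{(4)}_{\eta_0}$. Write $f=|\mu^\no|^2$ as in Eq.~\eqref{eq:f}. Since $|\beta_k|=\sinh(d/2)$, we must show that $4k^3\lambda\to\min|s'|$. Equation \eqref{eq:g} gives, uniformly on $I$,
\begin{equation}\label{eq:gpsi}
g'=-\frac{s'}{4k^3}+\mathcal O(k^{-5}),\qquad \psi=2k\eta+\psi_k+\mathcal O(k^{-1}),
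\end{equation}
with $\psi_k$ independent of time.

For the lower bound we may assume that $\min|s'|>0$. As $f$ is not monotonic, $f'$ vanishes somewhere. At that point $|g'|=\lambda|h'|\leq\lambda\sqrt{1+g'^2}$. Hence $\liminf4k^3\lambda\geq\min|s'|$.

For the upper bound, minimality implies
\begin{equation}\label{eq:minim}
\I(g+\lambda h)=\frac{\I(f)}{\cosh d}\leq\I(g).
\end{equation}
Suppose that $4k^3\lambda\to L\in(\min|s'|,\infty]$ along a sequence $k\to\infty$. By Eqs.~\eqref{eq:h} and \eqref{eq:gpsi}, $g'/\lambda\to-s'/L$ and $h'+\sin(2k\eta+\psi_k)\to0$ uniformly. Divide Eq.~\eqref{eq:minim} by $\lambda$ and split $I$ into periods of the sine. Since $s'$ is uniformly continuous, in the limit we obtain
\begin{equation}
\int_I\Phi\Big(\frac{s'}{L}\Big)d\eta\leq\int_I\frac{|s'|}{L}\,d\eta,\qquad
\Phi(z)=\frac1{2\pi}\int_0^{2\pi}|z+\sin\theta|\,d\theta .
\end{equation}
But $\Phi(z)\geq|z|$, with strict inequality for $|z|<1$, and $|s'|/L<1$ on some subinterval. This contradiction proves Eq.~\eqref{eq:UV}.

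In particular, $|\beta_k|^2=\mathcal O(k^{-6})$ is summable over the modes of the three-torus. The non-oscillating vacuum is thus always in the unitary class of the adiabatic states.

For the hybrid tensor modes, on any background of Sec.~\ref{sec:back}, the limit \eqref{eq:UV} is positive by Eq.~\eqref{eq:mono}. The vacuum is then not even of second order. Under the conditions of Eq.~\eqref{eq:min},
\begin{equation}\label{eq:UVquad}
\lim_{k\to\infty}k^3|\beta_k|=\pi m^2\phi_B\sqrt{2\rho_c-m^2\phi_B^2}\,.
\end{equation}
For the values $\phi_B=0.97$ and $m=1.20\cdot10^{-6}$ of Ref.~\cite{CMMO}, this is approximately $4.0\cdot10^{-12}$.

Nor is this vacuum Hadamard. Let $\nu$ be a state of every order, such as the one constructed in Sec.~\ref{sec:window}. If $\mu^\no$ were Hadamard, the Fourier coefficients $f-g$ of the difference of the equal-time two-point functions would decay faster than any power of $k$, locally uniformly in time. However, for large $k$ any fixed time interval contains a point with $\cos\psi=1$. There $f-g=(e^d-1)g$, which is of exact order $k^{-4}$.

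Critical points of the mass do not remove the obstruction in the generic case. \emph{If all the zeros of $s'$ in $I$ are simple, the distance between $\mu^\no$ and $\nu^{(4)}_{\eta_0}$ is not $o(k^{-4})$, so $\mu^\no$ is not of fourth order.} Suppose that $\lambda=o(k^{-4})$. Then $4k^3(g'+\lambda h')=-s'+o(k^{-1})$, and $\sgn f'=-\sgn s'$ outside a set of measure $o(k^{-1})$. Since $[(\mu^\no)^2]'$ is bounded, Eq.~\eqref{eq:EL} yields
\begin{equation}
\sum_jc_j\,\mu^\no(\bar\eta_j)^2=\int_I\sgn(s')\big[(\mu^\no)^2\big]'d\eta=o(k^{-1}).
\end{equation}
The $\bar\eta_j$ are the ends of $I$, with $c_j=\pm1$, and the interior zeros of $s'$, with $c_j=\pm2$. Up to a time-independent phase, $2k(\mu^\no)^2=e^{-2ik\eta}+o(1)$. Hence $\sum_jc_je^{-2ik\bar\eta_j}\to0$. This is impossible, because the mean over $k$ of its squared modulus is $\sum_jc_j^2>0$.

\subsection{A non-oscillating vacuum of Hadamard type}\label{sec:window}

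For a monotonic mass, the failure comes from the sharp ends of $I$. Something similar happens for the Sorkin-Johnston state on a time slab, which is generically not Hadamard \cite{FV} but becomes so with a smooth cutoff \cite{BF}. We borrow that remedy. Our functional is not smooth where $f'$ changes sign, so we also keep the weight away from the critical points of $s$.

\emph{Let $w\geq0$ be a smooth function on the real line, with $\int w=1$, supported in a compact interval $J\subset I$ on which $s'<0$. Then the minimizer $\mu^w$ of $\I_w$ is of every adiabatic order, and hence Hadamard. For large $k$, and any normalized solution $\nu$,}
\begin{equation}\label{eq:closed}
|\mu^w|^2=\frac{Y|\nu|^2-\re(Z^*\nu^2)}{\sqrt{Y^2-|Z|^2}},\qquad
Y=\int w\,(|\nu|^2)'d\eta,\qquad Z=\int w\,(\nu^2)'d\eta .
\end{equation}
If instead $s'>0$ on $J$, the same holds with the signs of $Y$ and $Z$ reversed.

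Take first $\nu=\nu^{(n)}_{\eta_0}$ with $\eta_0\in J$ and $n\geq6$, and let $b=1/(k|J|)$ be small. Equation \eqref{eq:g}, with $\tau=|J|$, gives $cb^3\leq g'\leq1$ on $J$, so $Y\geq cb^3$. By Eq.~\eqref{eq:AB},
\begin{equation}
Z=-\int\frac{w'}{2W}\,e^{-2i\int W}d\eta+\mathcal O(b^{n+1}).
\end{equation}
Each integration by parts gains a factor $b$ and produces no boundary term. Hence $|Z|\leq C_nb^{n+1}$.

Now consider the linear functional
\begin{equation}
\int wf'\,d\eta=Y\cosh d+\re(e^{i\vartheta}Z)\sinh d .
\end{equation}
As in the construction of the states of low energy \cite{Olb}, it has a positive minimum if and only if $Y>|Z|$. The minimum is then attained only at the function \eqref{eq:closed}, which is therefore independent of the choice of $\nu$. For our choice it has $\lambda=|Z|/Y\leq C_nb^{n-2}$. Consequently $g'+\lambda h'\geq cb^3-2\lambda>0$ on $J$, and the linear functional equals $\I_w$ at this state. Since it is a lower bound for $\I_w$ at all states, we have found the minimizer of $\I_w$. In conclusion,
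\begin{equation}\label{eq:window}
d\big(\mu^w,\nu^{(n)}_{\eta_0}\big)\leq C_n(k|J|)^{2-n}\qquad\text{for }k|J|\geq C_n,\quad n\geq6 .
\end{equation}
As $n$ is arbitrary, $\mu^w$ is of every order. The constants in this argument depend only on upper bounds for $|J|^{j+2}|\partial_\eta^js|$ and $|J|^{j+1}|\partial_\eta^jw|$, and on a lower bound for $|J|^3|s'|$, all on $J$.

\section{Primordial power spectra}\label{sec:PS}

\subsection{Preliminaries}

Limits at infinite $k$ do not control the observable modes, which lie far below the scale of the bounce. We now derive bounds at finite $k$ for any of the masses \eqref{eq:masses}, with the conventions of Sec.~\ref{sec:stages}. In particular, $J$ is the interval \eqref{eq:J}. The spectra and their ratio are
\begin{equation}
\mathcal P_{\mathcal T}=\frac{32k^3}{\pi}\frac{|\mu|^2}{a^2},\qquad
\mathcal P_{\mathcal R}=\frac{k^3}{2\pi^2}\frac{H^2|\mu|^2}{a^2\dot\phi^2},\qquad
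r=\frac{\mathcal P_{\mathcal T}}{\mathcal P_{\mathcal R}},
\end{equation}
each computed with its own mode function. By Eq.~\eqref{eq:f}, two states at a distance $d$ satisfy
\begin{equation}\label{eq:ratio}
e^{-d}\leq|\mu|^2/|\nu|^2\leq e^{d}
\end{equation}
at all times, including the end of inflation. It is therefore enough to bound distances.

We need one estimate in the region where the adiabatic approximation fails. \emph{If $\eta_*\in[\eta_1,\eta_2]$ and $k\tau_*\leq M$, every solution satisfies}
\begin{equation}\label{eq:backward}
|\mu(\eta_B)|^2+\int_{\eta_B}^{\eta_*}2|\mu\mu'|\,d\eta\leq
C_M\big(|\mu|^2+\tau^2|\mu'|^2\big)\big|_{\eta_*}.
\end{equation}
To prove it, set $\mu=\sqrt\tau\,\xi$, so that $\partial_\sigma^2\xi+(q+k^2\tau^2)\xi=0$. Since $|\tau'|<6$, the quantity $F=|\xi|^2+|\partial_\sigma\xi|^2$ is comparable to $|\mu|^2/\tau+\tau|\mu'|^2$. It obeys $|\partial_\sigma F|\leq(1+|q|+k^2\tau^2)F$. By (b) and (c), $\tau\leq C\tau_*e^{-5(\sigma_*-\sigma)}$ before $\eta_*$, so $\int k^2\tau^2d\sigma\leq CM^2$. Properties (a)--(c) then give $F\leq C_MF_*e^{2(\sigma_*-\sigma)}$. The left-hand side of Eq.~\eqref{eq:backward} is at most $C(\tau_BF_B+\int\tau F\,d\sigma)\leq C_M\tau_*F_*$, as required.

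\subsection{Small scales and the tensor-to-scalar ratio}

Let $\nu=\nu^{(4)}_{\eta_f}$ be the fourth-order adiabatic vacuum at the onset of inflation, and label its spectra by ``ad''. This state is defined by the geometry at $\eta_f$ and makes no reference to the bounce.

\emph{There are constants $\varepsilon_0$, $K$, and $C$, depending only on the $\Lambda_j$, such that for $\varepsilon\leq\varepsilon_0$ and all $k\geq Kk_c$}
\begin{equation}\label{eq:uniform}
d\big(\mu^\no,\nu^{(4)}_{\eta_f}\big)\leq C\Big(\frac{k_c}{k}\Big)^3 .
\end{equation}
\emph{Consequently, at the end of inflation,}
\begin{equation}\label{eq:spectra}
\Big|\ln\frac{\mathcal P^\no_{\mathcal T}}{\mathcal P^{\rm ad}_{\mathcal T}}\Big|+
\Big|\ln\frac{\mathcal P^\no_{\mathcal R}}{\mathcal P^{\rm ad}_{\mathcal R}}\Big|+
\Big|\ln\frac{r^\no}{r^{\rm ad}}\Big|\leq C\Big(\frac{k_c}{k}\Big)^3 .
\end{equation}

The idea is that an excitation of $\nu$ adds more variation on the long interval $J$ than it can remove near the bounce. Put $b=k_c/k$. We first fix a large constant $M$, on which the constants $C$ may depend from Eq.~\eqref{eq:early} on. We then take $K$ so large that $k\tau\geq2M$ on $[\eta_2,\eta_f]$, which is possible by (d). Let $\eta_*$ be the first time in $[\eta_1,\eta_2]$ at which $k\tau\geq M$. Then $J\subset[\eta_*,\eta_2]$.

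We begin with the behavior of $\nu$ after $\eta_*$. By (c) and (d), $E_4\leq Cb^5$ on $[\eta_2,\eta_f]$, and $E_4\leq Cb^5+(k\tau)^{-5}$ on $[\eta_*,\eta_2]$. On the latter interval, Eq.~\eqref{eq:g} and (c) give
\begin{equation}
g'\geq\tfrac14(k\tau)^{-3}-C(k\tau)^{-5}-Cb^5\geq-Cb^5
\end{equation}
if $M$ is large enough. On $J\cup[\eta_2,\eta_f]$ we have $(k\tau)^{-1}\leq Cb$. With the notation $z_-=\max(-z,0)$, we conclude that
\begin{equation}\label{eq:late}
\frac1{4k}\leq g\leq\frac1k\quad\text{and}\quad(g')_-\leq Cb^3\quad\text{on }[\eta_*,\eta_f],
\qquad |g'|\leq Cb^3\quad\text{on }J .
\end{equation}

Before $\eta_*$, we claim that
\begin{equation}\label{eq:early}
g(\eta_B)+\int_{\eta_B}^{\eta_*}2|\nu\nu'|\,d\eta\leq C\big(k^{-1}+\tau_B\big).
\end{equation}
If $\eta_*>\eta_1$, then $k\tau_*=M$ and the claim follows from Eq.~\eqref{eq:backward}, because $|\nu|^2\leq1/k$ and $|\nu'|^2\leq Ck$ at $\eta_*$. If $\eta_*=\eta_1$, then $k\tau_B\geq c$. The logarithmic derivative of $k|\nu|^2+|\nu'|^2/k$ is bounded by $|s|/k$, whose integral over the bounce stage is at most $C/(k\tau_B)\leq C$. This quantity therefore stays bounded, and the claim follows from (b).

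Now write $|\mu^\no|^2$ as in Eq.~\eqref{eq:f}. Any $f\in\mathcal S$ has $\I(f)=f(\eta_f)-f(\eta_B)+2\int_I(f')_-d\eta$. Since $|h|\leq g$, the minimality condition \eqref{eq:minim} implies
\begin{equation}\label{eq:balance}
2\int_I\big[(g'+\lambda h')_--(g')_-\big]d\eta\leq\lambda\big[g(\eta_B)+g(\eta_f)\big].
\end{equation}
The integrand is at least $-2\lambda|\nu\nu'|$ before $\eta_*$, at least $\lambda(h')_--2|g'|$ on $J$, and at least $-(g')_-$ elsewhere.

On $J$ we have $\psi'\geq k$. Hence $J$ contains at least $k|J|/(2\pi)-2$ disjoint intervals on which $\cos\psi$ goes from $1$ to $-1$. On each of them $h$ drops by at least $1/(2k)$, so
\begin{equation}
\int_J(h')_-\,d\eta\geq\frac{|J|}{4\pi}-\frac1k\geq\frac{\tau_2}{48\pi}-\frac1k .
\end{equation}
Inserting this and Eqs.~\eqref{eq:late} and \eqref{eq:early} in Eq.~\eqref{eq:balance}, we arrive at
\begin{equation}
\lambda\Big[\frac{\tau_2}{48\pi}-C\big(k^{-1}+\tau_B\big)\Big]\leq Cb^3|I|\leq Cb^3\tau_2 .
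\end{equation}
Here $C$ does not depend on $K$ or $\varepsilon$, whereas $k\tau_2\geq cK$ and $\tau_B/\tau_2\leq C\varepsilon^c$. For large $K$ and small $\varepsilon$ the bracket exceeds $\tau_2/(96\pi)$, and so $\lambda\leq Cb^3$. Increasing $K$ if necessary, $\lambda\leq1/2$ and $d\leq2\lambda$. This proves Eq.~\eqref{eq:uniform}, and Eq.~\eqref{eq:spectra} follows from Eq.~\eqref{eq:ratio}.

The exponent in Eq.~\eqref{eq:uniform} cannot be improved, in view of Eqs.~\eqref{eq:mono} and \eqref{eq:UV}. For the quadratic potential with fixed $\phi_B$, the bound holds for all sufficiently small $m$, with constants independent of $m$.

We can also compare with the adiabatic states at the bounce, which are those used in Ref.~\cite{CMMO}. Let $k_B=\max(\sqrt{\rho_c},k_c)$. By (b)--(d), $\tau\geq c/k_B$ on $I$ and $\int_I\tau^{-2}d\eta\leq Ck_B$. We apply Eq.~\eqref{eq:compare} along the chain $\nu^{(n)}_{\eta_B}$, $\nu^{(n+4)}_{\eta_B}$, $\nu^{(n+4)}_{\eta_f}$, $\nu^{(4)}_{\eta_f}$, and obtain
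\begin{equation}\label{eq:two}
d\big(\mu^\no,\nu^{(n)}_{\eta_B}\big)\leq C_n\Big(\frac{k_B}{k}\Big)^{n+2}+C_n\Big(\frac{k_c}{k}\Big)^3
\qquad\text{for }k\geq C_nk_B .
\end{equation}
When $k_c\ll k_B$, the first term is the larger one over many decades of $k$. On that range the non-oscillating vacuum obeys the same bound as a state of order $n$.

\subsection{Suppression of power at large scales}

Let $\zeta$ be the solution with $\zeta=(2k_c)^{-1/2}$ and $\zeta'=-i(k_c/2)^{1/2}$ at $\eta_f$. \emph{For $\varepsilon\leq\varepsilon_0$ and any given $K$,}
\begin{equation}\label{eq:IR}
d(\mu^\no,\zeta)\leq\bar C\qquad\text{for }0\leq k\leq Kk_c,
\end{equation}
\emph{where $\bar C$ depends only on the $\Lambda_j$, on $K$, and on an upper bound for $k_c|I|$. In particular, on this range,}
\begin{equation}\label{eq:supp}
e^{-\bar C}\,\frac{16H_f^2}{\pi}\Big(\frac{k}{k_c}\Big)^3\leq
\mathcal P^\no_{\mathcal T}(k)\Big|_{\eta_f}\leq
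e^{\bar C}\,\frac{16H_f^2}{\pi}\Big(\frac{k}{k_c}\Big)^3 .
\end{equation}

With constants of this type, $\tau_2$, $|J|$, and $|I|$ are all comparable to $1/k_c$. For any solution, let $\mathcal E=k_c|\mu|^2+|\mu'|^2/k_c$. On $J\cup[\eta_2,\eta_f]$ we have $|\mathcal E'|/\mathcal E\leq|k_c^2-k^2-s|/k_c\leq\bar Ck_c$, so $\mathcal E$ changes there by a bounded factor. We apply this to $\zeta$, which has $\mathcal E(\eta_f)=1$, and use Eq.~\eqref{eq:backward} with $\eta_*=\eta_2$. The result is $\I(|\zeta|^2)\leq\bar C/k_c$. Hence $f=|\mu^\no|^2$ also satisfies $\I(f)\leq\bar C/k_c$.

Choose a smooth $\chi\geq0$ supported in $J$, with $\int\chi=1$ and $|\partial_\eta^j\chi|\leq\bar Ck_c^{j+1}$ for $j\leq2$. Integrate against $\chi$ both Eq.~\eqref{eq:third} and the identity $f''=2|\mu^{\no\,\prime}|^2-2(k^2+s)f$:
\begin{equation}
2\int\chi|s'|f=\int\big[\chi''+4(k^2+s)\chi\big]f',\qquad
\int\chi|\mu^{\no\,\prime}|^2=\int\chi(k^2+s)f-\frac12\int\chi'f' .
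\end{equation}
Since $|s'|\geq\tau_2^{-3}$ on $J$, the first relation gives $\int\chi f\leq\bar C/k_c$. The second then gives $\int\chi|\mu^{\no\,\prime}|^2\leq\bar Ck_c$. So $\mathcal E\leq\bar C$ for $\mu^\no$ at some point of $J$, and therefore at $\eta_f$. There $\mathcal E=\cosh d(\mu^\no,\zeta)$, which proves Eq.~\eqref{eq:IR}. Equation \eqref{eq:supp} follows from Eq.~\eqref{eq:ratio}.

The suppression persists during inflation. With $N=\ln a$, the tensor amplitude $T=\mu/a$ obeys
\begin{equation}
\partial_N^2T+\Big(3+\frac{\dot H}{H^2}\Big)\partial_NT+QT=0,\qquad
|Q|=\frac{|k^2+s+a''/a|}{a^2H^2}\leq\frac{k^2}{a^2H^2}+\frac{4\rho}{\rho_c-\rho},
\end{equation}
where we have used Eq.~\eqref{eq:masses}. While $\ddot a\geq0$, the friction coefficient is at least $2$. Integrating twice from $\eta_f$, we get $|T|\leq|T_f|+\frac12|\partial_NT|_f+\frac12\int|QT|\,dN$. Gronwall's inequality and the bound on $\mathcal E(\eta_f)$ then give
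\begin{equation}
\mathcal P^\no_{\mathcal T}(k)\Big|_{\eta_{\rm end}}\leq
\bar C\,H_f^2\Big(\frac{k}{k_c}\Big)^3\exp\int_{N_f}^{N_{\rm end}}|Q|\,dN .
\end{equation}
The last integral is $\mathcal O(1+K^2)$ when $aH$ grows exponentially in $N$ and $\int(\rho/\rho_c)\,dN$ is small, as in slow-roll inflation at low density.

Finally, by Sec.~\ref{sec:unique}, $\mu^\no$ tends to a normalized solution as $k\to0$, and normalized solutions have no zeros. Thus $\mathcal P^\no_{\mathcal T}/k^3$ and $\mathcal P^\no_{\mathcal R}/k^3$ have finite positive limits at the end of inflation. The infrared tensor tilt, $\lim\ln\mathcal P^\no_{\mathcal T}/\ln k$, is exactly $3$, while $r^\no$ has a positive limit. The consistency relation $r=-8n_t$ must therefore fail at large scales, as observed in Ref.~\cite{CMMO}.

\subsection{Spectra of the Hadamard vacuum}

Let $w$ be a fixed smooth bump function, rescaled to the interval \eqref{eq:J} and normalized. We let the constants depend also on its shape. By (a) and (c), Eq.~\eqref{eq:window} holds uniformly for all four masses. We use it at order $n+6$ with $\eta_0=\eta_2$. Together with Eq.~\eqref{eq:compare} and (d), it gives
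\begin{equation}
d\big(\mu^w,\nu^{(n)}_{\eta_f}\big)\leq C_n\Big(\frac{k_c}{k}\Big)^{n+2}\qquad\text{for }k\geq C_nk_c
\end{equation}
at every order $n$. Hence Eq.~\eqref{eq:spectra} holds for this Hadamard state, with the exponent $3$ improved to $6$.

The large-scale bounds also hold for $\mu^w$. Indeed, $\I_w(|\mu^w|^2)\leq\I_w(|\zeta|^2)\leq\bar C$. On a subinterval of length $c|J|$ where $w\geq c/|J|$, the variation of $|\mu^w|^2$ is then at most $\bar C/k_c$. The previous argument applies with $\chi$ supported in that subinterval.

\section{Discussion and conclusions}\label{sec:conc}

We have shown that the non-oscillating criterion selects exactly one vacuum at every wavenumber. This includes the long wavelengths and negative masses for which adiabatic data may be undefined. Inequality \eqref{eq:rigid} also controls approximate minimizers: if a trial state exceeds the minimum by a fraction $\epsilon$, it contains at most $\epsilon/2$ particles in that mode.

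The ultraviolet behavior of this vacuum is given by Eq.~\eqref{eq:UV}. For the hybrid tensor modes it lies strictly between adiabatic orders zero and two. The numerical evidence of Ref.~\cite{CMMO} is compatible with this, because the coefficient \eqref{eq:UVquad} is very small and the first term of Eq.~\eqref{eq:two} dominates over a wide range. The Hadamard argument of Ref.~\cite{MNO} continues to apply to states with the expansion of Refs.~\cite{EMP,EMT}, but the minimizer on $I$ is not one of them. There is no conflict with the discussions of infinite intervals in Refs.~\cite{MO,MNO}, where $\inf|s'|=0$. When a Hadamard state is needed, for instance to renormalize the stress-energy tensor, the weighted criterion provides one, at the price of choosing a weight.

For the spectra, the relevant scale is $k_c$ and not that of the bounce. The background of Ref.~\cite{CMMO} has roughly five e-folds before inflation \cite{EMP} and $H_f\sim10^{-5}$. So $k_c$ is of order $10^{-3}$, which is where the suppression was found numerically. Above this scale, Eq.~\eqref{eq:spectra} bounds any imprint of the bounce by $C(k_c/k)^3$, in the hybrid and in the dressed metric approach alike. Below it, we obtain the cubic suppression familiar from classical models with a kinetic era \cite{Contaldi}.

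These results are derived within the effective dynamics and without backreaction. Equations \eqref{eq:rigid}, \eqref{eq:UV}, and \eqref{eq:UVquad} are explicit and apply directly to the background of Ref.~\cite{CMMO}. We have not evaluated the constants or the threshold $\varepsilon_0$ of Sec.~\ref{sec:PS}, which would be needed to turn those bounds into numerical error bars for the CMB. For the scalar and dressed metric masses, the failure of fourth order is proved under the condition that $s'$ has only simple zeros, and we have not checked this condition on particular backgrounds.

\end{document}
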